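\documentclass[reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*),nosep}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\newterm}[1]{\emph{\textbf{#1}}}
\newcommand{\cstar}{$C^{\ast}$-algebra}
\newcommand{\cstars}{$\sigma C^{\ast}$-algebra}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sa}{\mathrm{sa}}
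\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Linf}{\mathscr{L}^{\infty}}
\newcommand{\specs}{\mathsf{Gelfand}_{\sigma}}
\newcommand{\proj}{\mathsf{Proj}}
\newcommand{\clopen}{\mathsf{Clopen}}
\newcommand{\meas}{\mathsf{Meas}}
\newcommand{\sobmeas}{\mathsf{SobMeas}}
\newcommand{\stoch}{\mathsf{Stoch}}
\newcommand{\SigmaB}{\sigma\mathsf{Bool}_{\sigma}}
\newcommand{\cSigmaC}{\mathsf{c}\sigma\mathsf{C}^{\ast}_{\sigma}}
\newcommand{\cmsigmaC}{\mathsf{cPureRep}\sigma\mathsf{C}^{\ast}_{\sigma}}

\title{A short proof of measurable Gelfand duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Measurable Gelfand duality, due to Fritz and Lorenzin, is a contravariant idempotent adjunction between measurable spaces and commutative monotone $\sigma$-complete $C^*$-algebras. Its fixed objects are the sober spaces and the purely $\sigma$-representable algebras. The original proof passes through the representation theory of Boolean $\sigma$-algebras.

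We deduce the whole theorem from one elementary lemma: every bounded measurable function on the $\sigma$-spectrum of an algebra is the Gelfand transform of an element. The lemma is proved by expanding the function in binary, and it does not need commutativity. We then recover the versions of the duality for Baire measurable spaces, standard Borel spaces and Markov kernels.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}

A compact Hausdorff space can be reconstructed from its algebra of continuous functions. Probability theory calls for a similar statement about a measurable space $X$ and its algebra $\Linf(X)$ of bounded measurable functions. Fritz and Lorenzin provide one as the main result of their work on noncommutative measurable spaces~\cite[Theorem~4.2.5]{FL}. The algebras in question are the monotone $\sigma$-complete \cstar{}s, or \cstars{}s, and the points of such an algebra are the characters that preserve suprema of increasing sequences.

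Their proof composes two results: Loomis--Sikorski duality between measurable spaces and Boolean $\sigma$-algebras~\cite[Section~4]{Chen}, and an equivalence between Boolean $\sigma$-algebras and commutative \cstars{}s. Most of the effort goes into the second, which has to describe all algebras and all morphisms, including algebras that have no points. Measurable Gelfand duality, however, only concerns what the points of an algebra can see. Our goal is a proof that takes advantage of this.

\subsubsection*{Related work}

The Boolean equivalence is proved twice in~\cite[Section~4.1]{FL}. The first proof combines Gelfand duality, Stone duality, the description of the spectra of commutative \cstars{}s as Rickart spaces, and a criterion for $\sigma$-normality in terms of projections. The second uses tensor products of Boolean $\sigma$-algebras, the Loomis--Sikorski representation theorem, Sikorski's lifting theorem, Wright's integration theory, and a Borel functional calculus obtained from Pedersen--Baire envelopes. In either case, one must afterwards identify the composite functors and their fixed objects. Our proof of the duality uses none of these results, nor Loomis--Sikorski duality. The duality is also presented in~\cite{nLab}, and Loregian and Lorenzin quote it from~\cite{FL} in their recent study of monadicity~\cite{LL}. We are not aware of an earlier proof of it along the present lines.

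The devices that we use are classical for algebras of functions. Approximating an indicator by the truncations $\min(1,nf^+)$ is familiar from the Daniell--Stone integral~\cite{Stone48} and from the functional monotone class theorem~\cite[Theorem~I.21]{DM}. For characterizations of algebras of measurable functions, and for the condition that cozero sets form a $\sigma$-algebra, see Hager~\cite{Hager} and Frol\'ik~\cite{Frolik}. The construction of the adjunction follows the usual pattern of concrete dualities~\cite[Section~VI.4]{Johnstone}. Sobriety is taken from Moss and Perrone~\cite{MP}, and its relation to $\{0,1\}$-valued measures is known; see~\cite{MP} and~\cite[Section~2.2]{FL}. Our contribution is to run the truncation argument inside the abstract algebra, and to show that the resulting surjectivity statement accounts for the entire theorem.

\subsubsection*{Overview}

Let $\A$ be a \cstars{}. Each $a\in\A$ defines a function $\hat a$ on the space of points of $\A$. A single supremum in $\A$ shows that the indicator of a set $\{\hat a>0\}$ is again a function of this kind. Norm completeness then gives all functions
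\[
	\sum_{n\ge1}2^{-n}\chi_{E_n},\qquad E_n=\{\hat a_n>0\}.
\]
This series is used twice. Its support is $\bigcup_n E_n$, so the sets $\{\hat a>0\}$ already form a $\sigma$-algebra. It is also the binary expansion of an arbitrary measurable function with values in $[0,1)$. Hence $a\mapsto\hat a$ is surjective.

The adjunction itself is formal. Surjectivity makes it idempotent, identifies the fixed algebras, and supplies the less obvious half of the identification of the fixed spaces.

\subsubsection*{Structure of the paper}

Section~\ref{sec:duality} contains the complete proof of measurable Gelfand duality (Theorem~\ref{thm:main}). Section~\ref{sec:further} is supplementary. It derives the restricted and probabilistic dualities of~\cite{FL}, and closes with a short classical argument for the Boolean equivalence that we have bypassed.

\subsubsection*{Preliminaries}

All \cstar{}s and $*$-homomorphisms are unital, and the zero algebra is allowed. Full subcategories are understood to be closed under isomorphism. Section~\ref{sec:duality} needs three facts on \cstar{}s, all found in~\cite{Murphy}.
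\begin{enumerate}
	\item A self-adjoint element $a$ has an order-preserving continuous functional calculus $h\mapsto h(a)$, and $\phi(h(a))=h(\phi(a))$ for every character, i.e.\ every $*$-homomorphism $\phi$ to $\mathbb{C}$.
	\item Every $*$-homomorphism is positive and contractive.
	\item The pure states of a commutative \cstar{} are its characters.
\end{enumerate}
From measure theory, it needs the monotone convergence theorem and the uniform density of simple functions among bounded measurable functions.

\section{Measurable Gelfand duality}\label{sec:duality}

We first fix the terminology, which agrees with that of~\cite{FL}. We then prove the surjectivity lemma and deduce the theorem.

\subsection{Basic definitions}

\begin{defn}
	A \cstar{} $\A$ is a \newterm{\cstars} if each norm-bounded increasing sequence $(a_n)$ in its self-adjoint part $\A_\sa$ has a supremum $a$ there; we write $a_n\nearrow a$. A positive linear map $\Phi$ is \newterm{$\sigma$-normal} if $a_n\nearrow a$ implies $\Phi(a_n)\nearrow\Phi(a)$. We call $\sigma$-normal $*$-homomorphisms \newterm{$\sigma$-homomorphisms}, and $\sigma$-normal characters \newterm{$\sigma$-characters}.
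\end{defn}

Commutative \cstars{}s and $\sigma$-homomorphisms form a category $\cSigmaC$. A bijective morphism is an order isomorphism, and hence is invertible in this category. We write $\meas$ for the category of measurable spaces, and $\Sigma(X)$ for the $\sigma$-algebra of $X\in\meas$.

\begin{ex}
	The bounded measurable functions $X\to\mathbb{C}$ form a commutative \cstars{} $\Linf(X)$. Suprema of bounded increasing sequences are computed pointwise, since the pointwise supremum is bounded and measurable. Precomposition therefore makes $\Linf$ a contravariant functor from $\meas$ to $\cSigmaC$.
\end{ex}

\begin{defn}
	The \newterm{$\sigma$-spectrum} $\specs(\A)$ of a \cstars{} $\A$ is its set of $\sigma$-characters. The \newterm{Gelfand transform} of $a\in\A$ is the bounded function $\hat a(\phi)\coloneqq\phi(a)$ on this set. We give $\specs(\A)$ the $\sigma$-algebra generated by all the functions $\hat a$.
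\end{defn}

A $\sigma$-homomorphism $\Phi\colon\A\to\B$ induces the map $\specs(\Phi)\colon\phi\mapsto\phi\circ\Phi$. It is measurable because
\begin{equation}\label{eq:natural}
	\hat a\circ\specs(\Phi)=\widehat{\Phi(a)},
\end{equation}
so $\specs$ is a contravariant functor as well.

\begin{defn}
	A \cstars{} is \newterm{purely $\sigma$-representable} if $0$ is the only positive element on which all $\sigma$-normal pure states vanish. The commutative ones form the full subcategory $\cmsigmaC$ of $\cSigmaC$.
\end{defn}

Let $PX$ be the set of probability measures on $X$, with the $\sigma$-algebra generated by the functions $\mu\mapsto\mu(E)$ for $E\in\Sigma(X)$. Let $\delta\colon X\to PX$ send $x$ to the Dirac measure $\delta_x$, and let $\delta_*\mu\in PPX$ be the pushforward of $\mu\in PX$ along $\delta$.

\begin{defn}[\cite{MP}]
	A measurable space $X$ is \newterm{sober} if $\delta\colon X\to PX$ is an equalizer in $\meas$ of the two maps $PX\to PPX$ given by $\mu\mapsto\delta_\mu$ and $\mu\mapsto\delta_*\mu$. The sober spaces form the full subcategory $\sobmeas$ of $\meas$.
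\end{defn}

Equalizers in $\meas$ are subsets with the trace $\sigma$-algebra. So $X$ is sober precisely when $\delta$ is an isomorphism onto the subspace
\[
	DX\coloneqq\{\mu\in PX\mid\delta_\mu=\delta_*\mu\}.
\]

\subsection{Surjectivity of the Gelfand transform}

\begin{lem}\label{lem:onto}
	Let $\A$ be a \cstars{} and $S\coloneqq\specs(\A)$. Then every $f\in\Linf(S)$ equals $\hat a$ for some $a\in\A$.
\end{lem}

\begin{proof}
	Let $\E$ be the family of sets $\{\hat a>0\}\subseteq S$ with $a\in\A_\sa$. The continuous functions
	\[
		h_n(t)\coloneqq\min(1,\max(0,nt))
	\]
	increase pointwise to $\chi_{(0,\infty)}$. Given $E=\{\hat a>0\}$, put $p\coloneqq\sup_n h_n(a)$. Then $0\le p\le1$, and $\hat p=\chi_E$, because every $\phi\in S$ satisfies $\phi(p)=\sup_n h_n(\phi(a))$. Given a sequence $(E_n)$ in $\E$, with corresponding elements $p_n$, the series $b\coloneqq\sum_{n\ge1}2^{-n}p_n$ converges in norm, and
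	\begin{equation}\label{eq:series}
		\hat b=\sum_{n\ge1}2^{-n}\chi_{E_n}.
	\end{equation}
	Thus $\E$ contains $S\setminus E=\{\widehat{1-p}>0\}$ and $\bigcup_nE_n=\{\hat b>0\}$, so it is a $\sigma$-algebra. It also contains the sets $\{\hat a>t\}=\{\widehat{a-t}>0\}$ for $a\in\A_\sa$ and $t\in\mathbb{R}$, which generate $\Sigma(S)$. Hence $\E=\Sigma(S)$.

	Now every measurable $f\colon S\to[0,1)$ has the form~\eqref{eq:series}: let $E_n$ be the set where its $n$-th binary digit is $1$, that is, where $\lfloor2^nf\rfloor$ is odd. These functions span $\Linf(S)$, and $a\mapsto\hat a$ is linear.
\end{proof}

\subsection{The duality theorem}

Recall that a contravariant adjunction is given by two natural units satisfying the triangle identities. We call an object \newterm{fixed} if its unit is invertible. The adjunction is \newterm{idempotent} if both functors take values in fixed objects. It then restricts to a contravariant equivalence between the two full subcategories of fixed objects.

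\begin{thm}[Measurable Gelfand duality]\label{thm:main}
	The functors
	\[
		\begin{tikzcd}
			\meas\ar[rr,bend left=20,"\Linf"]\ar[rr,phantom,"\bot^{\op}"]&&\cSigmaC\ar[ll,bend left=20,"\specs"]
		\end{tikzcd}
	\]
	form a contravariant idempotent adjunction. The fixed spaces are the sober ones, and the fixed algebras are the purely $\sigma$-representable ones. In particular, the functors restrict to a contravariant equivalence between $\sobmeas$ and $\cmsigmaC$.
\end{thm}

\begin{proof}
	\emph{The adjunction.} Writing $\ev_x(f)\coloneqq f(x)$, define
	\begin{align*}
		\Gamma_\A\colon\A&\longrightarrow\Linf(\specs(\A)), & \eta_X\colon X&\longrightarrow\specs(\Linf(X)),\\
		a&\longmapsto\hat a, & x&\longmapsto\ev_x.
	\end{align*}
	Since algebraic operations and increasing suprema in $\Linf$ are pointwise, $\Gamma_\A$ is a $\sigma$-homomorphism and $\ev_x$ is a $\sigma$-character. For $f\in\Linf(X)$ and $\phi\in\specs(\A)$, the definitions give
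	\begin{equation}\label{eq:triangle}
		\hat f\circ\eta_X=f,\qquad\ev_\phi\circ\,\Gamma_\A=\phi.
	\end{equation}
	These are the triangle identities, and the first also shows that $\eta_X$ is measurable. Naturality of $\Gamma$ is~\eqref{eq:natural}, and naturality of $\eta$ is the equation $\ev_x(f\circ u)=\ev_{u(x)}(f)$ for measurable maps $u$.

	\smallskip
	\emph{Idempotence.} By Lemma~\ref{lem:onto}, every $\Gamma_\A$ is surjective. The first identity in~\eqref{eq:triangle} shows that $\Gamma_{\Linf(X)}$ is also injective, so $\Linf(X)$ is fixed. Surjectivity of $\Gamma_\A$ also makes $\specs(\Gamma_\A)$ injective. By the second identity, this map has $\eta_{\specs(\A)}$ as a right inverse. The two maps are therefore mutually inverse, and $\specs(\A)$ is fixed.

	\smallskip
	\emph{Fixed algebras.} Being surjective, $\Gamma_\A$ is invertible if and only if it is injective. Since $\widehat{a^*a}=|\hat a|^2$, this holds if and only if no nonzero positive element vanishes under all $\sigma$-characters. As $\A$ is commutative, these are its $\sigma$-normal pure states, and the condition is pure $\sigma$-representability.

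	\smallskip
	\emph{Fixed spaces.} Each $\sigma$-character $\phi$ of $\Linf(X)$ defines a probability measure $j(\phi)(E)\coloneqq\phi(\chi_E)$. This gives a measurable map $j\colon\specs(\Linf(X))\to PX$ with $j\circ\eta_X=\delta$. It suffices to show that $j$ is an isomorphism onto $DX$, for then $\eta_X$ is invertible exactly when $X$ is sober.

	Uniform approximation by simple functions shows that $\phi(f)=\int f\,\mathrm{d}j(\phi)$, and that $\mu\mapsto\int f\,\mathrm{d}\mu$ is measurable on $PX$. Hence $j$ is an isomorphism onto its image.

	To see that the image lies in $DX$, let $\mu=j(\phi)$ and $W\in\Sigma(PX)$. By Lemma~\ref{lem:onto}, $\chi_W\circ j=\hat f$ for some $f\in\Linf(X)$. Composing with $\eta_X$ gives $f=\chi_W\circ\delta$, and so
	\[
		\delta_\mu(W)=\hat f(\phi)=\phi(\chi_W\circ\delta)=\mu(\delta^{-1}(W))=(\delta_*\mu)(W).
	\]
	Conversely, let $\mu\in DX$ and $E\in\Sigma(X)$. The set $W\coloneqq\{\nu\in PX\mid\nu(E)=1\}$ has $\delta^{-1}(W)=E$, whence $\mu(E)=\delta_\mu(W)\in\{0,1\}$. It follows that $\mu(E\cap F)=\mu(E)\mu(F)$ for all measurable $E$ and $F$. Integration against $\mu$ is thus multiplicative on simple functions, and by density on $\Linf(X)$. By monotone convergence it is a $\sigma$-character, and $j$ sends it to $\mu$.
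\end{proof}

\begin{rem}
	Commutativity entered only in the comparison of pure states with characters. The same proof therefore gives a contravariant idempotent adjunction between $\meas$ and the category of \emph{all} \cstars{}s. The fixed objects do not change, since a fixed algebra is commutative. Consequently $\cmsigmaC$ is reflective in the category of all \cstars{}s, and the reflections $\Gamma_\A$ are surjective.
\end{rem}

\section{Further equivalences}\label{sec:further}

The proof of the main theorem is complete. We now turn to the equivalences that accompany it in~\cite[Section~4]{FL}. From here on, we freely use ordinary Gelfand duality and other textbook results, which we name as they occur.

\subsection{Baire measurable spaces and standard Borel spaces}

A \newterm{Baire measurable space} is a compact Hausdorff space $K$ with the $\sigma$-algebra generated by $C(K)$. A \newterm{standard Borel space} is a Polish space with its Borel $\sigma$-algebra. For a \cstar{} $\A$ in its universal representation on $\mathcal{H}_u$, the \newterm{Pedersen--Baire envelope} $\A^\infty$ is the smallest $*$-subspace of $\B(\mathcal{H}_u)$ that contains $\A$ and is closed under suprema of bounded increasing sequences. We will not need its universal property.

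\begin{fact}[{Functional monotone class theorem, \cite[Theorem~I.21]{DM}}]\label{fact:mct}
	Let $H$ be a vector space of bounded real functions on a set, containing the constants and closed under pointwise limits of uniformly bounded increasing sequences.\footnote{Closure under uniform limits is often assumed too, but it is automatic: if $\|f-f_n\|\le2^{-n}$, then $f_n-3\cdot2^{-n}$ increases to $f$.} If $M\subseteq H$ is closed under products, then $H$ contains every bounded real function that is measurable for the $\sigma$-algebra generated by $M$.
\end{fact}

We apply this twice, both times with $M=C(K)_\sa$.

\begin{prop}\label{prop:baire}
	Every Baire measurable space $K$ is sober, and $\Linf(K)\cong C(K)^\infty$.
\end{prop}

\begin{proof}
	A $\sigma$-character of $\Linf(K)$ agrees on $C(K)$ with $\ev_x$ for a unique $x\in K$. By Fact~\ref{fact:mct}, the two agree everywhere. So $\eta_K$ is bijective, and its inverse is measurable because $\eta_K(E)=\{\widehat{\chi_E}=1\}$. By Theorem~\ref{thm:main}, $K$ is sober.

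	The Riesz representation theorem identifies the states of $C(K)$ with the Baire probability measures on $K$. The universal representation is thus given by multiplication on $\bigoplus_{\mu\in PK}L^2(K,\mu)$. Multiplication extends it to a representation $\pi$ of $\Linf(K)$, which is faithful thanks to the Dirac measures and $\sigma$-normal by monotone convergence. A faithful representation is an isometric order embedding. Hence the range of $\pi$ is closed under suprema of bounded increasing sequences, and so it contains $C(K)^\infty$. The opposite inclusion is Fact~\ref{fact:mct} applied to the real functions $f\in\Linf(K)$ with $\pi(f)\in C(K)^\infty$.
\end{proof}

\begin{cor}\label{cor:baire}
	Measurable Gelfand duality restricts to contravariant equivalences between
	\begin{enumerate}
		\item Baire measurable spaces and Pedersen--Baire envelopes of commutative \cstar{}s;
		\item standard Borel spaces and Pedersen--Baire envelopes of separable commutative \cstar{}s.
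	\end{enumerate}
\end{cor}

\begin{proof}
	Every commutative \cstar{} is isomorphic to some $C(K)$, so (i) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:baire}. By Kuratowski's theorem~\cite[Theorem~15.6]{Kechris}, a standard Borel space is isomorphic to a finite discrete space, to $\mathbb{N}\cup\{\infty\}$ or to $[0,1]$. Conversely, a compact metrizable space is Polish, and its Baire and Borel sets coincide. Since $K$ is metrizable exactly when $C(K)$ is separable, (ii) follows.
\end{proof}

\subsection{Markov kernels}

A \newterm{Markov kernel} $\kappa\colon X\rightsquigarrow Y$ is a measurable map $X\to PY$, written $x\mapsto\kappa(\,\cdot\,|x)$. Kernels are the morphisms of a category $\stoch$, with identities $\delta$ and composition $(\lambda\circ\kappa)(E|x)=\int\lambda(E|y)\,\kappa(\mathrm{d}y|x)$. On the algebraic side we take \newterm{$\sigma$-cpu maps}, meaning $\sigma$-normal completely positive unital maps. Between commutative algebras, positivity already implies complete positivity.

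\begin{cor}
	The formula $\Linf(\kappa)(f)(x)\coloneqq\int f(y)\,\kappa(\mathrm{d}y|x)$ defines a contravariant equivalence between $\stoch$ and the category of commutative purely $\sigma$-representable \cstars{}s with $\sigma$-cpu maps. Its inverse is given on objects by $\specs$. It restricts to the two pairs of classes in Corollary~\ref{cor:baire}.
\end{cor}

\begin{proof}
	The map $\Linf(\kappa)$ is positive and unital, and it is $\sigma$-normal by monotone convergence. Conversely, a $\sigma$-cpu map $\Phi\colon\Linf(Y)\to\Linf(X)$ defines a kernel $\kappa(E|x)\coloneqq\Phi(\chi_E)(x)$, since suprema in $\Linf(X)$ are pointwise. Positive unital maps are bounded, so they are determined by their values on indicators. The two constructions are therefore mutually inverse. Functoriality can also be checked on indicators, where it is the definition of identities and composition in $\stoch$. Thus $\Linf$ is fully faithful. The assertions about objects are Theorem~\ref{thm:main} and Corollary~\ref{cor:baire}.
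\end{proof}

\subsection{\texorpdfstring{Boolean $\sigma$-algebras}{Boolean sigma-algebras}}

Let $\SigmaB$ be the category of Boolean algebras with countable suprema, together with the homomorphisms preserving them. An object is \newterm{concrete} if it is isomorphic to some $\Sigma(X)$. We write $\proj(\A)$ for the Boolean algebra of projections of a commutative \cstar{} $\A$.

Nothing above depends on the next theorem, and we claim no originality for it. We include it so that the detour taken in~\cite{FL} can be omitted without losing its result. On objects it goes back to Nakano~\cite{Nakano} and Stone~\cite{Stone49}, and a Riesz space version including morphisms appears in~\cite[\S363]{Fremlin}. The classical formula~\eqref{eq:sup} for suprema handles objects and morphisms at once.

\begin{thm}
	The functor $\proj\colon\cSigmaC\to\SigmaB$ is an equivalence. Under it, the purely $\sigma$-representable algebras correspond to the concrete Boolean $\sigma$-algebras.
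\end{thm}

\begin{proof}
	We have $\proj(C(K))\cong\clopen(K)$. By Gelfand and Stone duality, $\proj$ is an equivalence from the algebras $C(K)$ with $K$ a Stone space, and all $*$-homomorphisms, to Boolean algebras and all homomorphisms. We show that it restricts as claimed.

	Suppose that $C(K)$ is a \cstars{}, where $K$ is any compact Hausdorff space. Let $a_n\nearrow a$ in $C(K)$, where $a_n\ge0$ and the pointwise limit is an indicator $\chi_V$. Then $a=\chi_{\overline V}$. Indeed, $0\le a\le1$ and $a=1$ on $\overline V$, while for $x\notin\overline V$ Urysohn's lemma gives an upper bound of the sequence vanishing at $x$. Taking $a_n=h_n(b)$ shows that $\overline{\{b>0\}}$ is clopen for each $b\in C(K)_\sa$. These sets form a base, so $K$ is a Stone space. Taking the $a_n$ to be projections shows that $a$ is a projection. Hence $\proj(C(K))$ has countable suprema, and $\sigma$-homomorphisms preserve them.

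	Conversely, let $K$ be a Stone space such that $\clopen(K)$ has countable suprema. Such a supremum is the closure of the union, as otherwise a nonempty clopen set could be removed from it. Let $(a_n)$ be a bounded increasing sequence in $C(K)_\sa$. For $t\in\mathbb{R}$, the set $V_t\coloneqq\bigcup_n\{a_n>t\}$ is open and $\sigma$-compact, so it is a countable union of clopen sets. Thus $\overline{V_t}$ is clopen. The bounded function
	\begin{equation}\label{eq:sup}
		a(x)\coloneqq\sup\{t\in\mathbb{R}\mid x\in\overline{V_t}\}
	\end{equation}
	is continuous, because $\{a>r\}=\bigcup_{t>r}\overline{V_t}$ and $\{a<r\}=\bigcup_{t<r}(K\setminus\overline{V_t})$. It dominates each $a_n$. Any continuous upper bound $b$ satisfies $b\ge t$ on $\overline{V_t}$, so $b\ge a$. Hence $a_n\nearrow a$, and $C(K)$ is a \cstars.

	Next, let $u\colon L\to K$ be a continuous map between two such spaces, and suppose that $u^{-1}$ preserves countable suprema of clopen sets. Then $u^{-1}(\overline{V_t})=\overline{u^{-1}(V_t)}$. Formula~\eqref{eq:sup} for the sequence $(a_n\circ u)$ therefore returns $a\circ u$, which says that precomposition with $u$ is $\sigma$-normal.

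	The final assertion follows from Theorem~\ref{thm:main} and $\proj(\Linf(X))\cong\Sigma(X)$.
\end{proof}

\end{document}
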